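\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\calo{\mathcal O}
\newcommand\cali{\mathcal I}
\newcommand\calj{\mathcal J}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fd{\mathfrak d}
\newcommand\fm{\mathfrak m}
\newcommand\Q{\mathbb Q}
\newcommand\reg{\mathrm{reg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the lower bound for Seshadri constants\\ of adjoint line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The positivity of an ample line bundle near a point is measured by its
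Seshadri constant, an invariant due to Demailly \cite{Dem}; see
\cite[Ch.~5]{PAG} for background. For an ample line bundle $A$ on a smooth
projective variety $X$ of dimension $n$ one puts
$$
   \eps(A,x)=\inf_{C\ni x}\frac{A\cdot C}{\mult_xC}
   \qquad\mbox{and}\qquad
   \eps(A)=\inf_{x\in X}\eps(A,x) \ ,
$$
where $C$ runs through the irreducible curves containing $x$.

Miranda's examples \cite[Example~5.2.1]{PAG} make these numbers arbitrarily
small already on surfaces. Bauer and Szemberg \cite[Theorem~3.2]{BS} proved
that adjoint bundles behave differently: if $L$ is nef and $K_X+L$ is ample,
then
\begin{equation}\label{bound}
   \eps(K_X+L)\ge\frac2{n^2+n+4} \ .
\end{equation}
They deduce this in a few lines from the freeness theorem of Angehrn and Siu
\cite{AS}, which carries all of the difficulty. This note gives a short proof
of \eqref{bound}, freeness included, from resolution of singularities and a
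single application of Nadel vanishing.

Angehrn and Siu cut down a log canonical centre $Z$ through $x$ until only the
point is left; algebraic accounts are in \cite{Kol}, \cite{Ein} and
\cite[Sect.~10.4]{PAG}. The obstacle is that $Z$ may be singular at $x$. They
construct a divisor at a nearby smooth point and pass to a limit. To control
the limit one needs the semicontinuity of multiplier ideals, which is derived
from the Ohsawa--Takegoshi theorem or from inversion of adjunction. We keep
their induction and their dimension count at smooth points, but we never take
the limit. The argument has three features:
\begin{enumerate}
\renewcommand\labelenumi{(\theenumi)}
\item
   The parameter space of the moving point becomes a factor of the ambient
   variety. Conditions imposed on this factor cost nothing on $X$, and the only
   local input is the discrepancy of a weighted blow-up (Lemma~\ref{blowup}).
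\item
   We cut with an ideal that contains the ideal of the previous centre. The
   next centre is then smaller automatically, so the induction needs neither
   tie-breaking nor the theory of minimal centres (Proposition~\ref{cut}).
\item
   Vanishing is applied on the product, and what we restrict to $X$ in the end
   is just a section of a line bundle (Theorem~\ref{main}).
\end{enumerate}

All varieties are complex and irreducible, and line bundles are written
additively.

\section{Log discrepancies}

We first fix the standard terminology (cf.~\cite[Sect.~2.3]{KM} and
\cite[Ch.~9]{PAG}). Let $W$ be a smooth projective variety. A
\emph{$\Q$-ideal} on $W$ is a finite formal product $\fd=\prod\fa_i^{c_i}$ of
non-zero ideal sheaves with rational exponents $c_i\ge0$. A \emph{divisor over}
$W$ is a prime divisor $F$ on a smooth projective variety $Y$ with a birational
morphism $f:Y\to W$. We identify divisors defining the same valuation, and we
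always choose $Y$ so that $F$ is smooth. The \emph{centre} of $F$ is $f(F)$,
and its \emph{log discrepancy} is
$$
   a(F,\fd)=1+\ord_FK_{Y/W}-\ord_F\fd \ ,
   \qquad\mbox{where }\ \ord_F\fd=\sum c_i\ord_F\fa_i \ .
$$
The $\Q$-ideal $\fd$ is \emph{log canonical (lc) at} $w\in W$ if
$a(F,\fd)\ge0$ whenever the centre of $F$ contains $w$. If in addition
$a(F,\fd)=0$ for such an $F$, then its centre is an \emph{lc centre through}
$w$.

Log canonicity can be tested on the finitely many divisors occurring in a log
resolution. So it is an open condition on $w$, and thresholds are attained:
\begin{itemize}
\item[$(*)$]
   If $\fd$ is lc at $w$ and $\fb\ne0$ is an ideal vanishing at $w$, then there
   is a largest $c\ge0$ such that $\fd\cdot\fb^c$ is lc at $w$. This $c$ is
   rational, and $\fd\cdot\fb^c$ has an lc centre through $w$ that lies in the
   zero set of $\fb$.
\end{itemize}
Our upper bounds on such thresholds come from the following computation.

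\begin{lemma}\label{blowup}
   Let $F\subset Y$ be a divisor over $W$, and let $G\subset F$ be a closed
   subvariety of codimension $e\ge1$ in $F$. There is a constant $\gamma$ such
   that for every integer $k\ge1$ some divisor $F_k$ over $W$ with centre $f(G)$
   satisfies
   $$
      \ord_{F_k}\fd\ge k\ord_F\fd
      \qquad\mbox{and}\qquad
      a(F_k,\fd)\le k\,a(F,\fd)+\gamma
   $$
   for all $\Q$-ideals $\fd$. If $G$ lies on no component of $K_{Y/W}$ other
   than $F$, then one can take $\gamma=e$.
\end{lemma}

\begin{proof}
   Choose regular parameters $u,y_1,\dots,y_e$ of $\calo_{Y,G}$ such that $u$
   defines $F$. Let $F_k$ be the exceptional divisor of the blow-up with weights
   $(k,1,\dots,1)$. Then $\ord_{F_k}$ is the monomial valuation with these
   weights, and its log discrepancy over $Y$ is $k+e$. The first inequality
   holds because $\ord_{F_k}u=k$.

   Write the Jacobian of $f$ as $u^\kappa h$ with $h|_F\ne0$, and set
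   $\gamma=e+\mult_G(h|_F)$. Looking at the monomials of $h$ that do not involve
   $u$, we see that $\ord_{F_k}h\le\mult_G(h|_F)$. Hence
   $$
      a(F_k,\fd)=k+e+k\kappa+\ord_{F_k}h-\ord_{F_k}\fd
      \le k(1+\kappa-\ord_F\fd)+\gamma \ .
   $$
   Under the last assumption $h$ is a unit, so that $\gamma=e$.
\end{proof}

\section{Log canonical centres on products}

In this section $X$ is a smooth projective variety of dimension $n$, with an
ample line bundle $A$ and a point $x$. Let $T$ be another smooth projective
variety. We say that an ideal $\fa$ on $X\times T$ is \emph{generated in degree}
$m\ge0$ if $\fa\otimes(mA\boxtimes H)$ is globally generated for some line
bundle $H$ on $T$. The point is that $H$ may be as positive as we like. A
$\Q$-ideal $\prod\fa_i^{c_i}$ \emph{has degree less than} $\delta$ if the
$\fa_i$ are generated in degrees $m_i$ with $\sum c_im_i<\delta$. Ideals and
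sections keep their names when pulled back to a product.

\begin{proposition}\label{cut}
   For each $d=n,n-1,\dots,0$ there are a smooth projective variety $T$, a point
   $o\in T$, and a $\Q$-ideal $\fd$ on $X\times T$ such that
   \begin{enumerate}
   \item[\rm a)]
      $\fd$ has degree less than $1+\binom{n+1}2-\binom{d+1}2$;
   \item[\rm b)]
      $\fd$ is lc at $(x,o)$ and has an lc centre $Z\times\{o\}$ through $(x,o)$
      with $\dim Z\le d$.
   \end{enumerate}
\end{proposition}

\begin{proof}
   For $d=n$ take $T=\mathbb P^1$ and the ideal of $X\times\{o\}$, which is
   generated in degree $0$. Suppose now that $T,o,\fd,Z$ are given for some
   $d\ge1$. We may assume that $\dim Z=d$, as otherwise the same data serve for
   $d-1$. The inequality in a) is strict, so it is enough to lower the dimension
   of the centre while adding less than $d+\eta$ to the degree, for a prescribed
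   $\eta>0$.

   \medskip\noindent
   \emph{Step 1: A family of sections.}
   Vanishing to order $k$ at a smooth point of $Z$ amounts to
   $\binom{k+d-1}d=k^d/d!+O(k^{d-1})$ linear conditions, whereas
   $h^0(Z,mA)=(A^d\cdot Z)\,m^d/d!+O(m^{d-1})$ with $A^d\cdot Z\ge1$. So we can
   fix large integers $m$ and $k$ with
   $$
      \frac{dm}k<d+\eta
      \qquad\mbox{and}\qquad
      h^0(Z,mA)>\binom{k+d-1}d \ .
   $$
   We take $m$ so large that $mA$ and $\cali_Z(mA)$ are globally generated, and
   that some subspace $U\subset H^0(X,mA)$ restricts isomorphically onto
   $H^0(Z,mA)$.

   Let $P$ be the projective space of lines in $U$. The pairs
   $(p,[\sigma])\in Z_\reg\times P$ such that $\sigma|_Z$ vanishes to order at
   least $k$ at $p$ form a closed set, which projects onto $Z_\reg$. Choose a
   component dominating $Z$, and let $S$ be a projective resolution of its
   closure in $Z\times P$. The two projections provide a surjective morphism
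   $z:S\to Z$ and a tautological section $g=(g_s)_{s\in S}$ of
   $mA\boxtimes\calo_S(1)$ on $X\times S$, where $\calo_S(1)$ is pulled back
   from $P$. By construction,
   \begin{enumerate}
   \item[(i)] $g_s|_Z\ne0$ for every $s\in S$;
   \item[(ii)] $g_s|_Z$ vanishes to order at least $k$ at $z(s)$ for general
      $s\in S$.
   \end{enumerate}
   Pick $s_0\in S$ with $z(s_0)=x$. Our new pointed variety is
   $(T\times S,(o,s_0))$. Inside $X\times T\times S$ we have
   $$
      w=(x,o,s_0)\ \in\
      \Gamma=\{(z(s),o,s):s\in S\}\ \subset\
      Z'=Z\times\{o\}\times S \ ,
   $$
   and $\Gamma$ has codimension $d$ in $Z'$. Put $\fb=\cali_{Z'}+(g)$. Then
   \begin{equation}\label{incl}
      \fb\subset\cali_{Z'}+\cali_\Gamma^k
      \qquad\mbox{at the generic point of }\Gamma \ .
   \end{equation}
   Indeed, if $y_1,\dots,y_d$ are local coordinates on $Z_\reg$, then the
   functions $y_i-y_i(z(s))$ define $\Gamma$ in $Z'$. Expand $g|_{Z'}$ in these
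   functions, with coefficients depending on $s$. By (ii) there are no terms of
   order less than $k$.

   \medskip\noindent
   \emph{Step 2: Two weighted blow-ups.}
   Let $Y\to X\times T$ be a log resolution of $\fd$ carrying a smooth divisor
   $F$ with centre $Z\times\{o\}$ and $a(F,\fd)=0$. Multiplying this resolution
   by $S$ shows that on $X\times T\times S$ the $\Q$-ideal $\fd$ is lc at $w$,
   and that $F\times S$ has centre $Z'$ and log discrepancy $0$.

   By generic smoothness there is a dense open set $F^\circ\subset F$ that is
   smooth over $Z$ and misses the other components of $K_{Y/X\times T}$. The
   preimage of $\Gamma$ under the smooth morphism $F^\circ\times S\to Z'$ is
   non-empty, because $z$ is surjective. Each of its components has codimension
   $d$ and dominates $\Gamma$. Apply Lemma~\ref{blowup} to $F\times S$ and the
   closure of one such component; here the constant is $d$. We get a divisor $E$
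   with centre $\Gamma$ and $\ord_E\cali_{Z'}\ge k$. In view of \eqref{incl}, it
   satisfies
   $$
      \ord_E\fb\ge k
      \qquad\mbox{and}\qquad
      a(E,\fd)\le d \ .
   $$
   Next apply the lemma to $E$ and a point of $E$ lying over $w$. This gives a
   constant $\gamma$ and, for every $\ell\ge1$, a divisor $E_\ell$ with centre
   $\{w\}$ such that
   \begin{equation}\label{El}
      \ord_{E_\ell}\fb\ge k\ell
      \qquad\mbox{and}\qquad
      a(E_\ell,\fd)\le d\ell+\gamma \ .
   \end{equation}

   \medskip\noindent
   \emph{Step 3: The new centre.}
   Consider the ideal
   $$
      \fb_\ell=\fb+\fm_{s_0}^{k\ell}
      =\cali_Z+(g)+\fm_o+\fm_{s_0}^{k\ell} \ .
   $$
   It is generated in degree $m$ however large $\ell$ is, since each of the four
   summands becomes globally generated after twisting by $mA\boxtimes H$ with
   $H$ sufficiently ample on $T\times S$. Its zero set is
   \begin{equation}\label{zeros}
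      \big(Z\cap\{g_{s_0}=0\}\big)\times\{(o,s_0)\} \ ,
   \end{equation}
   which has dimension at most $d-1$ by (i). As $E_\ell$ has centre $\{w\}$, we
   have $\ord_{E_\ell}\fm_{s_0}\ge1$, and hence
   $\ord_{E_\ell}\fb_\ell\ge k\ell$. In particular $\fb_\ell$ vanishes at $w$.

   By $(*)$ there is a rational $c\ge0$ such that $\fd\cdot\fb_\ell^c$ is lc at
   $w$ and has an lc centre through $w$ inside \eqref{zeros}. From
   $a(E_\ell,\fd\cdot\fb_\ell^c)\ge0$ and \eqref{El} we get
   $ck\ell\le d\ell+\gamma$. The degree has therefore increased by
   $$
      cm\le\frac{dm}k+\frac{\gamma m}{k\ell} \ ,
   $$
   and this is less than $d+\eta$ when $\ell$ is large.
\end{proof}

\begin{example}
   The mechanism is visible in the local model where $X$, $T$ and $S$ are curves
   with coordinates $y$, $t$ and $s$, and $g=(y-s)^k$. There $\fd=(t)$ and
   $\fb_\ell=(t,(y-s)^k,s^{k\ell})$, and the threshold is
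   $c=\frac1k+\frac1{k\ell}$. Thus the price of forcing the centre into the
   fibre $s=0$ tends to zero as $\ell$ grows.
\end{example}

\section{The lower bound for adjoint line bundles}

It remains to turn the case $d=0$ of Proposition~\ref{cut} into a section.
Recall that the zero set of the multiplier ideal $\calj(\fd)$ is the union of
the centres of all divisors $F$ with $a(F,\fd)\le0$. We use vanishing in the
form of \cite[Corollary~9.4.15]{PAG}. It is stated there for one ideal, and a
product reduces to that case by clearing the denominators of the exponents.

\begin{theorem}[Nadel]\label{nadel}
   Let $\fd=\prod\fa_i^{c_i}$ be a $\Q$-ideal on a smooth projective variety
   $W$. Let $M$ and $M_i$ be line bundles such that each $\fa_i\otimes M_i$ is
   globally generated and $M-\sum c_iM_i$ is ample. Then
   $H^1(W,(K_W+M)\otimes\calj(\fd))=0$.
\end{theorem}

\begin{theorem}[Bauer--Szemberg]\label{main}
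   Suppose that $L$ is a nef line bundle on an $n$-dimensional smooth projective
   variety $X$, and that $K_X+L$ is ample. Then
   $$
      \eps(K_X+L)\ge\frac2{n^2+n+4} \ .
   $$
\end{theorem}

\begin{proof}
   Put $A=K_X+L$, $N=\binom{n+1}2$ and $B=(N+1)A+L$. We first show that
   $K_X+B=(N+2)A$ is free at any given point $x$.

   Proposition~\ref{cut} with $d=0$ gives a $\Q$-ideal $\fd$ of degree less than
   $N+1$ on a product $W=X\times T$. It is lc on a neighbourhood $V$ of
   $w=(x,o)$, and $a(F,\fd)=0$ for some divisor $F$ with centre $\{w\}$. For
   rational numbers $0<\alpha\ll\beta\ll1$, the $\Q$-ideal
   $\fd'=\fd^{1-\alpha}\cdot\fm_w^\beta$ still has degree less than $N+1$, and
   $$
      a(F,\fd')=\alpha\ord_F\fd-\beta\ord_F\fm_w<0 \ .
   $$
   On the other hand, every divisor $E$ whose centre meets $V\setminus\{w\}$ has
   $$
      a(E,\fd')=(1-\alpha)\,a(E,\fd)+\alpha\,a(E,\calo_W)>0 \ .
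   $$
   So $w$ is an isolated point of the subscheme defined by $\calj(\fd')$.

   Since $B-\delta A$ is ample for all $\delta<N+1$, Theorem~\ref{nadel} applies
   to $\fd'$ and $M=B\boxtimes H$, once $H$ is sufficiently ample on $T$. Hence
   all sections of
   $$
      K_W+M=(K_X+B)\boxtimes(K_T+H)
   $$
   on that subscheme extend to $W$. In particular some global section is
   non-zero at $w$. Its restriction to $X\times\{o\}$ is a section of $K_X+B$
   that is non-zero at $x$.

   Thus the ample bundle $(N+2)A$ is free, and it defines a finite morphism.
   Given a point $x$ on an irreducible curve $C$, we can therefore find
   $D\in|(N+2)A|$ passing through $x$ and not containing $C$. Then
   $$
      (N+2)\,A\cdot C=D\cdot C\ge\mult_xC \ ,
   $$
   and $N+2=\frac12(n^2+n+4)$.
\end{proof}

\begin{remark}
   Proposition~\ref{cut} holds with the same proof for an ample $\Q$-divisor $A$
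   such that $A^{\dim Z}\cdot Z\ge1$ for all subvarieties $Z$; one takes $m$
   sufficiently divisible. With $A=B/(N+1)$, the argument above then shows that
   $K_X+B$ is free for every ample line bundle $B$ satisfying
   $B^{\dim Z}\cdot Z\ge(N+1)^{\dim Z}$ for all $Z$. This is the whole of the
   Angehrn--Siu theorem as quoted in \cite[Theorem~3.1]{BS}.
\end{remark}

\begin{remark}
   The cost $n+(n-1)+\dots+1$ and the family of sections in Step~1 are taken
   from \cite{AS}, in the algebraic form of \cite{Kol}. Divisors on a product
   that are very singular along a graph also appear in \cite{EKL} and \cite{KS},
   where they are differentiated to bound Seshadri constants at very general
   points. The latter paper already notes in (4.6) that \cite{AS} gives bounds
   at arbitrary points. That high powers of a maximal ideal barely affect a
   threshold is a familiar principle, cf.~\cite{DK}. Fujino \cite{Fuj} has an
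   induction that works directly with lc centres, but it relies on inversion of
   adjunction for log canonicity and on stronger vanishing theorems. What seems
   to be new here is that the parameter spaces are kept up to the final
   vanishing, which makes semicontinuity and inversion of adjunction
   unnecessary.
\end{remark}

\begin{remark}
   Much better freeness bounds are known, at the price of more machinery. Helmke
   \cite{Hel} handles singular centres by estimating their multiplicities.
   Building on this, Heier \cite{Hei}, Ghidelli and Lacini \cite{GL}, and Han
   \cite{Han} obtained bounds of order $n^{4/3}$, $n\log\log n$ and $n$,
   respectively. The preprint \cite{OAI} gives a proof of Fujita's bound $n+1$,
   using semicontinuity of thresholds, a minimization over valuations, and the
   Brunn--Minkowski inequality. We make no attempt to improve the constant in
   \eqref{bound}.
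\end{remark}

\begin{remark}
   For surfaces, \cite[Theorem~4.1]{BS} says more: a value of $\eps(K_X+L,x)$
   below $1$ has the form $(m-1)/m$ with $m\ge2$. The computation given there
   does not require knowing in advance that some curve computes the constant.
   Indeed, let $C$ be any irreducible curve through $x$, and put
   $d=(K_X+L)\cdot C$ and $m=\mult_xC$. The index theorem gives $C^2\le d^2$,
   and the nefness of $L$ gives $K_X\cdot C\le d$. Hence
   $$
      m(m-1)\le2p_a(C)\le d^2+d+2<(d+2)(d+1) \ ,
   $$
   so that $m\le d+1$. Every quotient $d/m<1$ thus belongs to the increasing
   sequence $\frac12,\frac23,\frac34,\dots$, and any non-empty set of such
   quotients has a smallest element.
\end{remark}

\end{document}
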